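\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\B}{{\cal B}}
\newcommand{\C}{{\cal C}}
\newcommand{\G}{{\cal G}}
\newcommand{\PP}{{\cal P}}
\newcommand{\ind}{{\rm ind}}

\title{A Short Proof of the Distance Capacity Theorem\\ for Codes of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $L$ be a fixed graph with at least one edge. Alon, Gujgiczer, K\"orner, Milojevi\'c and Simonyi showed that a largest family of graphs on $n$ labeled vertices whose pairwise symmetric differences all contain $L$ has $2^{(1/(\chi(L)-1)+o(1))\binom n2}$ members, whether or not the copies of $L$ have to be induced. Their proof rests on Szemer\'edi's regularity lemma. We give a short proof from first principles. It consists of a recursion for the number of graphs without a given complete multipartite subgraph, a count of shattered sets, and a greedy choice of the code. The codes obtained are linear.
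\end{abstract}

\section{Introduction}

Many theorems of extremal graph theory have a counting version. The best known example is the theorem of Erd\H{o}s and Stone \cite{ES} on the number of edges in a graph avoiding a fixed subgraph, whose counterpart, due to Erd\H{o}s, Frankl and R\"odl \cite{EFR}, estimates the number of such graphs. The counting versions are usually proven with much heavier tools than the originals, and their applications inherit these tools.

In this paper we show that one such application needs none of them. For graphs $G,G'$ on $[n]=\{1,\dots,n\}$ let $G\oplus G'$ be the graph on $[n]$ formed by the edges lying in exactly one of the two. Fix a graph $L$ with at least one edge. Write $M_L(n)$ for the largest size of a family of graphs on $[n]$ in which $G\oplus G'$ contains a copy of $L$ for any two distinct members $G,G'$. Write $M_{L,\ind}(n)$ for the same maximum when the copy has to be induced. Alon, Gujgiczer, K\"orner, Milojevi\'c and Simonyi \cite{AGKMS} introduced the {\em distance capacities}
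\begin{equation}\label{eq:DC}
DC(L)=\lim_{n\to\infty}\frac{\log_2M_L(n)}{\binom n2},\qquad
DC(L,\ind)=\lim_{n\to\infty}\frac{\log_2M_{L,\ind}(n)}{\binom n2}.
\end{equation}
Their main general theorem, the one we reprove here, says that both equal $1/(\chi(L)-1)$, where $\chi$ is the chromatic number. For later work on such codes see \cite{Alon,BGMW}.

The difficulty lies in the lower bound, for which one has to count the forbidden symmetric differences. For $DC(L)$ this is done in \cite{AGKMS} by quoting the Erd\H{o}s-Frankl-R\"odl theorem. For $DC(L,\ind)$ the $k$-partite graphs with no induced $L$ are counted there by means of the regularity lemma, an embedding lemma for induced subgraphs and Tur\'an's theorem. One could instead quote the theorem of Alekseev \cite{Ale} and of Bollob\'as and Thomason \cite{BT} on hereditary properties, but this only moves the work elsewhere. The short proof of that theorem by Falgas-Ravry, O'Connell and Uzzell \cite{FOU}, for instance, builds on hypergraph containers and the Erd\H{o}s-Stone theorem. In the non-induced case Bollob\'as and Nikiforov \cite{BN} observed that regularity can be avoided by combining a counting theorem of Erd\H{o}s, Kleitman and Rothschild \cite{EKR} with a theorem of Erd\H{o}s on hypergraphs.

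Our proof uses none of these results. We keep the outer frame of \cite{AGKMS}: a Tur\'an graph gives the upper bound, and a Gilbert-Varshamov argument inside a complete $k$-partite graph gives the lower bound. What we replace is the counting, which is now done by two short lemmas.

Both lemmas have antecedents. The statement of Lemma~\ref{lem:count} is the upper bound in the Erd\H{o}s-Frankl-R\"odl theorem. We prove it by following the classical inductive proof of the Erd\H{o}s-Stone theorem, counting the possible neighborhoods of a vertex where that proof counts its neighbors. Counting graphs by deleting a few vertices at a time goes back at least to \cite{EKR}. Lemma~\ref{lem:ind} reduces the induced case to the non-induced one through Pajor's form \cite{Pajor} of the Sauer-Perles-Shelah lemma. Kozma and Moran \cite{KM} made the analogous reduction for orientations avoiding a fixed digraph, and in \cite{AGKMS} the usual form of the lemma is applied to bipartite $L$. Shattering also appears in the study of hereditary properties, in \cite{ABBM} and, to our knowledge, already in \cite{Ale}, where it serves in place of regularity.

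\medskip\noindent
Section~\ref{sec:upper} contains the upper bound. In Section~\ref{sec:lower} we state the theorem, prove the two lemmas and construct the code. The last section mentions what the method leaves open.

\section{The upper bound}\label{sec:upper}

Let $T_k(n)$ be a complete $k$-partite graph on $[n]$ whose classes are as equal as possible. For fixed $k$ its number of edges is $e(T_k(n))=(1-\frac1k)\frac{n^2}{2}+O(1)$.

\begin{prop}\label{prop:ub}
If $\chi(L)=r+1\ge2$, then
$$M_{L,\ind}(n)\le M_L(n)\le 2^{\binom n2-e(T_r(n))}=2^{\left(\frac1r+o(1)\right)\binom n2}.$$
\end{prop}

\begin{proof}
The first inequality is trivial. If two graphs agree on all non-edges of $T_r(n)$, then their symmetric difference is $r$-colorable, so it does not contain $L$. Hence the members of a code have distinct restrictions to these non-edges.
\end{proof}

\section{The lower bound}\label{sec:lower}

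We show that Proposition~\ref{prop:ub} is asymptotically sharp, even for {\em linear} codes, that is, for families closed under $\oplus$.

\begin{thm}\label{thm:main}
For every graph $L$ with at least one edge the limits in (\ref{eq:DC}) exist and
$$DC(L)=DC(L,\ind)=\frac1{\chi(L)-1}.$$
The same holds if only linear codes are allowed.
\end{thm}

\subsection{Avoiding a complete multipartite subgraph}

Let $K_r(t)$ be the complete $r$-partite graph with $t$ vertices in each class; thus $K_1(t)$ consists of $t$ vertices and no edges. Let $F_n(K)$ be the number of graphs on $[n]$ that contain no copy of $K$, induced or not.

\begin{lemma}\label{lem:count}
For fixed integers $r,t\ge1$ and fixed $c>1-\frac1r$ we have
$$F_n(K_{r+1}(t))=O\big(2^{cn^2/2}\big).$$
\end{lemma}

\begin{proof}
We use induction on $r$. Fix $b$ with $1-\frac1r<b<c$. As $br>r-1$, we can fix an integer $s>t$ with
\begin{equation}\label{eq:s}
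r\,s^t\,2^{(r-1)s}\le 2^{brs}.
\end{equation}
Put $q=rs$, $f(n)=F_n(K_{r+1}(t))$ and $g(n)=F_n(K_r(s))$. Then $g(n)=O(2^{cn^2/2})$: for $r\ge2$ this follows from the induction hypothesis, and for $r=1$ we have $g(n)=0$ when $n\ge s$.

Now let $G$ be a graph on $[n]$ that contains no $K_{r+1}(t)$ but does contain a $K_r(s)$, with classes $Q_1,\dots,Q_r$ and vertex set $Q$. Let $W$ be the set of vertices outside $Q$ that have at least $t$ neighbors in every $Q_i$. Each vertex of $W$ is completely joined to one of the $\binom st^r$ copies of $K_r(t)$ obtained by taking $t$ vertices from every $Q_i$. No such copy is completely joined to $t$ vertices of $W$, as this would give a $K_{r+1}(t)$. So $|W|<t\binom st^r$, a bound independent of $n$.

The graph $G$ is determined by the following data.
\begin{enumerate}
\item The sets $Q_1,\dots,Q_r,W$ and the graph induced on their union. This union has bounded size, so there are $n^{O(1)}$ possibilities.
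\item The neighborhood in $Q$ of each vertex outside $Q\cup W$. Such a neighborhood is given by an index $i$, one of the at most $1+s+\dots+s^{t-1}\le s^t$ subsets of $Q_i$ with fewer than $t$ elements, and a subset of $Q\setminus Q_i$. By (\ref{eq:s}) there are at most $2^{bq}$ possibilities for each vertex, so at most $2^{bq(n-q)}$ in all.
\item The graph $G-Q$, for which there are at most $f(n-q)$ possibilities.
\end{enumerate}
Since $b<c$, it follows that for all large $n$
$$f(n)\le g(n)+n^{O(1)}\,2^{bq(n-q)}f(n-q)\le g(n)+\tfrac12\,2^{cq(n-q)}f(n-q).$$
Divide by $2^{cn^2/2}$ and use $n^2/2\ge q(n-q)+(n-q)^2/2$. For $h(n)=f(n)/2^{cn^2/2}$ we get $h(n)\le O(1)+\frac12h(n-q)$ for all large $n$, so $h$ is bounded.
\end{proof}

\subsection{Avoiding a prescribed induced subgraph}

A family $\B$ of subsets of a finite set $E$ {\em shatters} $S\subseteq E$ if every subset of $S$ equals $B\cap S$ for some $B\in\B$. We need the following fact, and we include its standard proof.

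\medskip\noindent
{\bf Pajor's Lemma.} (\cite{Pajor})
{\it Every family $\B$ of subsets of a finite set $E$ shatters at least $|\B|$ sets.}

\begin{proof}
Use induction on $|E|$, the case $E=\emptyset$ being trivial. Pick $x\in E$, and let $\B_0=\{B: x\notin B\in\B\}$ and $\B_1=\{B\setminus\{x\}: x\in B\in\B\}$. If one of $\B_0,\B_1$ shatters a set $S\subseteq E\setminus\{x\}$, then so does $\B$. If both do, then $\B$ also shatters $S\cup\{x\}$. So by the induction hypothesis $\B$ shatters at least $|\B_0|+|\B_1|=|\B|$ sets.
\end{proof}

From now on we identify a graph on $[n]$ with its edge set.

\begin{lemma}\label{lem:ind}
Let $L$ have $\ell$ vertices and chromatic number $r+1$, and let $\B$ be the family of spanning subgraphs of $T_k(n)$ with no induced copy of $L$. Then
$$|\B|\le F_n(K_{r+1}(k\ell)).$$
\end{lemma}

\begin{proof}
By Pajor's Lemma it is enough to show that a graph $S\subseteq T_k(n)$ shattered by $\B$ contains no $K_{r+1}(k\ell)$. Suppose it contains one. Each class of this copy has $\ell$ vertices in a single class of $T_k(n)$. This gives disjoint $\ell$-element sets $U_1,\dots,U_{r+1}$, each independent in $T_k(n)$, any two of which are completely joined in $S$.

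Draw a copy $L'$ of $L$ with its $i$th color class inside $U_i$ for every $i$. Then $E(L')\subseteq S$, so $B\cap S=E(L')$ for some $B\in\B$. A pair of vertices of $L'$ either belongs to $S$, or lies inside some $U_i$ and is an edge of neither $B$ nor $L'$. Thus $L'$ is an induced subgraph of $B$, a contradiction.
\end{proof}

\begin{remark}
It is essential to count the shattered sets and not just to bound their size. If $\chi(L)\ge3$, then $\B$ shatters every bipartite subgraph of $T_k(n)$. Such a subgraph can contain at least half of the edges, and then the usual Sauer-Perles-Shelah bound is at least half of the trivial one. $\Diamond$
\end{remark}

\subsection{Choosing the code}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\chi(L)-1$, fix $k\ge2$ and $c>1-\frac1r$, and let $\B$ be as in Lemma~\ref{lem:ind}. By Lemmas~\ref{lem:count} and~\ref{lem:ind} we have $|\B|=O(2^{cn^2/2})$.

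The spanning subgraphs of $T_k(n)$ form a vector space over $GF(2)$ under $\oplus$. Its zero, the edgeless graph, lies in $\B$. Let $\C$ be a maximal subspace containing no other member of $\B$. The symmetric difference of two distinct members of $\C$ is a nonzero member of $\C$, so it contains an induced $L$. Every coset of $\C$ meets $\B$, since a coset missing $\B$ could be added to $\C$ to give a larger such subspace. So there are at most $|\B|$ cosets, and
$$\log_2M_{L,\ind}(n)\ge\log_2|\C|\ge e(T_k(n))-\log_2|\B|\ge\Big(1-\frac1k-c\Big)\frac{n^2}2-O(1).$$
The coefficient $1-\frac1k-c$ can be made arbitrarily close to $\frac1r$. Together with Proposition~\ref{prop:ub} this proves the theorem.
\end{proof}

The extension to several graphs given in \cite{AGKMS} follows at once.

\begin{cor}
Let $\G$ be a nonempty set of graphs whose smallest chromatic number is $r+1\ge2$. If the symmetric differences have to contain some member of $\G$, then the distance capacity is $1/r$, in both the induced and the non-induced version.
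\end{cor}

\begin{proof}
The proof of Proposition~\ref{prop:ub} applies unchanged. For the lower bound apply Theorem~\ref{thm:main} to a member of $\G$ with chromatic number $r+1$.
\end{proof}

\begin{remark}
With Ramsey's theorem added, the same argument gives the upper bound in the Alekseev-Bollob\'as-Thomason theorem. Let $\PP$ be a graph class closed under isomorphism and induced subgraphs, and let $r\ge1$. Suppose that for each $0\le j\le r+1$ some graph $L_j\notin\PP$ can be partitioned into $j$ cliques and $r+1-j$ independent sets. The claim is that $\PP$ has at most $2^{(1-1/r+o(1))n^2/2}$ members on $[n]$.

Let $\ell=\max_j|V(L_j)|$, and take $R$ such that every graph on $R$ vertices has a clique or an independent set of size $\ell$. Sort the members of $\PP$ on $[n]$ into at most $2^{n^2/(2k)+O(1)}$ groups according to their edges inside the classes of $T_k(n)$. Within a group, a graph is determined by its intersection with $T_k(n)$. Suppose a group shatters a copy of $K_{r+1}(kR)$ in $T_k(n)$. Then each class of this copy has $\ell$ vertices that form a clique in all members of the group or an independent set in all of them. As in Lemma~\ref{lem:ind}, some member then contains an induced $L_j$, which is impossible. So each group has at most $F_n(K_{r+1}(kR))$ members. Now apply Lemma~\ref{lem:count} and let $k$ be large. $\Diamond$
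\end{remark}

\section{Open problems}

Like the proof in \cite{AGKMS}, ours leaves an error of $o(n^2)$ in the exponent. In the non-induced case this can be reduced to $O(n^{2-\varepsilon})$ for some $\varepsilon=\varepsilon(L)>0$ by using the sharper count in \cite{ABBM}, which depends on regularity and stability.

\begin{problem}
Is there a comparably short proof that
$$\log_2M_L(n)=\frac{1}{\chi(L)-1}\binom n2+O(n^{2-\varepsilon}),$$
and does it extend to $M_{L,\ind}(n)$?
\end{problem}

Our argument also says nothing about exact values, such as the value of $M_{K_3}(n)$ asked for in \cite{AGKMS}.

\end{document}
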